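\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\bfami}{{\mathcal B}}
\newcommand{\dfami}{{\mathcal D}}
\newcommand{\hfami}{{\mathcal H}}
\newcommand{\lfami}{{\mathcal L}}
\newcommand{\ofami}{{\mathcal O}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\htri}{\PP\hfami^{tri}_{3k+1}}

\begin{document}

\title[Weierstrass equations for trigonal loci]
{Weierstrass equations for trigonal loci of strata of abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L\"onne identified the three loci of strictly trigonal abelian differentials in genus $3k+1$, as orbifolds, with quotients of discriminant complements in linear systems on the Hirzebruch surface $\FF_{k+1}$. We give a short proof of this theorem.

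Riemann--Roch provides a Weierstrass equation which is unique up to a group of dimension three, and the linear systems are read off from its leading coefficients. No use is made of the canonical embedding, of scrolls or of the Maroni invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP\hfami_g$ be the moduli orbifold of pairs $(C,D)$, where $C$ is a smooth connected complex projective curve of genus $g$ and $D$ is the zero divisor of an abelian differential on $C$. It is stratified by the multiplicities of $D$, and the components of the strata were classified by Kontsevich and Zorich \cite{koz}.

The topology of a stratum becomes accessible once the stratum is written as a quotient of an explicit hypersurface complement. Looijenga and Mondello \cite{lm} did this in genus $3$, and Giannini \cite{gia} for the even minimal stratum in genus $4$. L\"onne \cite{loe} found a series of loci of unbounded genus which admit such a description.

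\begin{defi}[{\cite[Def.~1.1]{loe}}]
A pair $(C,D)$ is \emph{strictly trigonal} if $C$ is not hyperelliptic and $D$ is an integral multiple of an effective divisor $L$ with $\deg L=3$ and $h^0(L)\geq2$.
\end{defi}

Comparing degrees gives $g=3k+1$ and $D=2kL$. According as $L$ is supported in one, two or three points, we get the loci $\htri(6k)$, $\htri(4k,2k)$ and $\htri(2k,2k,2k)$. They are locally closed in $\PP\hfami_{3k+1}$ and carry the reduced structure. Our aim is a simpler proof of the main theorem of \cite{loe}.

\begin{thm}[{\cite[Thm.~1.2]{loe}}]
\label{main}
For every $k\geq1$ there are isomorphisms of orbifolds
\[
\begin{array}{ccl}
\htri(6k) & \cong & (\lfami^k_1-\dfami_1)\,/\,\CC^*, \\[2mm]
\htri(4k,2k) & \cong & \lfami^k_2-\dfami_2, \\[2mm]
\htri(2k,2k,2k) & \cong &
(\lfami^k_3-\dfami_3-\dfami')\,/\,\big(\CC\rtimes(\CC^*)^2\big).
\end{array}
\]
Here $\lfami^k_1,\lfami^k_2,\lfami^k_3$ are the linear subsystems of $|3\sigma_0|$ on $\FF_{k+1}$ spanned by
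\begin{align*}
V_1 &= y^3+x^{3k+2}+\spn\{x^iy,\ x^j \mid i\leq 2k+1,\ j\leq 3k\},\\
V_2 &= y^3+x^{k+1}y^2+x^{3k+2}+\spn\{x^iy,\ x^j \mid i\leq 2k,\ j\leq 3k+1\},\\
V_3 &= y^3+\spn\{x^iy,\ x^j \mid i\leq 2k+2,\ j\leq 3k+3\}.
\end{align*}
The discriminant $\dfami_m$ consists of the singular members of $\lfami^k_m$, and $\dfami'$ is the divisor along which the differential has fewer than three zeroes.
\end{thm}

The coordinates are recalled in Section~\ref{sec:fun}, and the two actions are given by \eqref{action} and \eqref{weights}. Both the linear systems and the actions are those of \cite{loe}.

The original proof places the canonical curve on a scroll, determines its Maroni invariant, and quotes the classification of such curves up to projective equivalence (for this theory see \cite{sv}). The outcome is a quotient by a group of dimension $k+6$, which is then cut down in seven lemmas and three propositions. Related quotients describe the stack of trigonal curves and its Maroni strata \cite{bv,bl}. Another approach goes through deformations of quasi-homogeneous singularities. It is due to Pinkham \cite{pin} in the case of one zero, is the one followed in \cite{gia}, and was extended to several zeroes by Chen and Yu \cite{cy}.

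We use none of these results. Our observation is that the functions of trace zero in $H^0((k+1)L)$ form a line, for the reason that each non-zero one embeds $C$ into $\FF_{k+1}$. So the group $\CC\rtimes(\CC^*)^2$ is the only ambiguity from the start. This gives the third isomorphism directly, and the other two follow by solving for the three parameters of the group.

The model for the argument is the classical derivation of the Weierstrass equation of an elliptic curve, see \cite{del}. The splitting by the trace is standard for triple covers \cite{mir}, and so is the Weierstrass equation of a trigonal curve disjoint from the exceptional section \cite{deg}. The idea of normalizing a coefficient which is non-zero by smoothness at infinity is taken from \cite[Section~4]{loe}.

In Section~\ref{sec:fun} we find the equation of a single pair, and in Section~\ref{sec:orb} we let the pair vary. Section~\ref{sec:norm} normalizes the equation, and the last section assembles the proof.

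\section{functions on trigonal curves}
\label{sec:fun}

Fix $k\geq1$ and put $n=k+1$. On $\FF_n$ let $E$ be the section with $E^2=-n$, let $L_0$ be the fibre over $\infty\in\PP^1$, and let $\sigma_0\sim E+nL_0$ be a section disjoint from $E$. The complement of $E$ is the total space of $\ofami_{\PP^1}(n)$. It is covered by two charts with coordinates
\[
(x,y) \qquad\text{and}\qquad (\xi,\eta)=(1/x,\;y/x^n),
\]
and $L_0$ is given by $\xi=0$. The members $C_f$ of $|3\sigma_0|$ are defined by the non-zero polynomials
\[
f=sy^3+r(x)y^2+p(x)y+q(x)
\]
with $s,r,p,q$ of degrees at most $0,n,2n,3n$. The curve $C_f$ misses $E$ if $s\neq0$, and it contains $2E$ if $s=r=0$. We write $p_i,q_i$ for the coefficients of $x^i$ in $p,q$.

Let $W$ be the affine space of those $f$ which have the form $y^3+p(x)y+q(x)$, and let $U\subset W$ be the open set where $C_f$ is smooth. The automorphisms
\[
(x,y)\mapsto\big(a(x+b),\,cy\big),\qquad a,c\in\CC^*,\ b\in\CC,
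\]
of $\FF_n$ form a group $G\cong\CC\rtimes(\CC^*)^2$. It preserves $L_0$, and by moving the curves $C_f$ it acts on $W$ and $U$:
\begin{equation}
\label{action}
p(x)\mapsto c^2\,p(x/a-b),\qquad q(x)\mapsto c^3\,q(x/a-b).
\end{equation}

\begin{lemma}
\label{adj}
For $f\in W$ the curve $C_f$ has arithmetic genus $3k+1$. For $f\in U$ it forms a strictly trigonal pair with the divisor $D_f=2kL_0|_{C_f}$.
\end{lemma}

\begin{proof}
From $K_{\FF_n}\sim-2E-(n+2)L_0$ we get $K_{\FF_n}+C_f\sim E+2kL_0$. As $C_f$ misses $E$, adjunction shows that $2kL_0|_{C_f}$ is canonical. Its degree is $6k$, which gives the genus.

The components of $C_f$ miss $E$, so their classes are positive multiples of $\sigma_0$ and any two of them meet. Thus a smooth $C_f$ is connected. On it $x$ has degree $3$ and polar divisor $L_0|_{C_f}$. A function of degree $2$ would, together with $x$, map $C_f$ birationally to a curve of bidegree $(2,3)$ in $\PP^1\times\PP^1$ and force $g\leq2$. So $C_f$ is not hyperelliptic.
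\end{proof}

\begin{defi}
\emph{Weierstrass coordinates} on a pair $(C,D)$ are meromorphic functions $x,y$ which define an isomorphism $(C,D)\to(C_f,D_f)$ for some $f\in U$. We call $f$ their \emph{equation}.
\end{defi}

\begin{prop}
\label{coord}
Every strictly trigonal pair $(C,2kL)$ has Weierstrass coordinates, and $G$ acts simply transitively on them. Moreover $h^0(L)=2$ and $h^0(nL)=n+2$.
\end{prop}

\begin{proof}
Since $C$ has no function of degree $1$ or $2$, we have $h^0(L)=2$, and every non-constant $x\in H^0(L)$ has polar divisor $L$. Fix such an $x$. As $2kL$ is canonical and $1,x,\dots,x^{k-1}\in H^0((k-1)L)$, Riemann--Roch gives
\begin{equation}
\label{rr}
h^0(nL)\;=\;3+h^0\big((k-1)L\big)\;\geq\;n+2 .
\end{equation}

If $y\in H^0(nL)$, then $y$ is holomorphic away from $L$ and $y/x^n$ is holomorphic near $L$. So the $j$-th elementary symmetric function of the three values of $y$ on a fibre of $x$ is a polynomial in $x$ of degree at most $jn$. The case $j=1$ is the trace, and $\frac13\tr$ is a projection of $H^0(nL)$ onto $\spn\{1,x,\dots,x^n\}$. Its kernel $Y$ is non-zero by \eqref{rr}.

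Let $y$ be \emph{any} non-zero element of $Y$. Its characteristic polynomial $f$ over $\CC(x)$ lies in $W$. Since $\tr y\neq3y$, we have $y\notin\CC(x)$. The extension $\CC(C)/\CC(x)$ has prime degree, so $y$ generates it. Hence $C_f$ is reduced and irreducible, and $(x,y)\colon C\to C_f$ is its normalization. By Lemma~\ref{adj} the two curves have the same arithmetic genus, so this map is an isomorphism. It pulls $L_0$ back to $L$, and therefore $x,y$ are Weierstrass coordinates.

In particular, if we fix points $P\neq Q$ with $x(P)=x(Q)\neq\infty$, then every non-zero $y\in Y$ separates them. The linear form $y\mapsto y(P)-y(Q)$ is thus injective on $Y$. So $\dim Y=1$ and $h^0(nL)=n+2$.

The line $Y$ does not depend on $x$, because the field $\CC(x)$ does not. Conversely, any Weierstrass coordinates satisfy $x\in H^0(L)$, $y\in H^0(nL)$ and $\tr y=0$. Hence the set of all Weierstrass coordinates is
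\begin{equation}
\label{torsor}
\big(H^0(L)-\CC\big)\times\big(Y-\{0\}\big),
\end{equation}
and on this set $G$ acts simply transitively.
\end{proof}

\section{orbifold structure}
\label{sec:orb}

For $m=1,2,3$ let $U_m\subset U$ be the reduced $G$-invariant subvariety where $C_f$ meets $L_0$ in exactly $m$ points.

Orbifolds are understood as complex analytic stacks. Those we compare are reduced, so it is enough to compare maps into them from reduced complex spaces $T$. A map from $T$ to one of our loci is a smooth proper family of curves with a relative divisor, all of whose fibres $(C_\tau,D_\tau)$ belong to the locus. A map from $T$ to $U_m/G$ is a principal $G$-bundle $\bfami\to T$ with an equivariant holomorphic map $\bfami\to U_m$.

We need Grauert's theorem \cite[Thm.~I.8.5]{bhpv}: if a line bundle on such a family has constant $h^0$ on the fibres, then its direct image on $T$ is a holomorphic vector bundle whose fibres are these spaces $H^0$.

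\begin{prop}
\label{quot}
The locus of strictly trigonal pairs of genus $3k+1$ with $m$ zeroes is isomorphic to $U_m/G$ as an orbifold.
\end{prop}

\begin{proof}
Given a family over $T$, we check that Proposition~\ref{coord} is holomorphic in $\tau\in T$. The number of zeroes is constant, so near each of them the divisor is defined by a polynomial $(z-z(\tau))^d$ in a fibre coordinate $z$, with holomorphic coefficients. The coefficient of $z^{d-1}$ shows that $z(\tau)$ is holomorphic. Thus the $L_\tau=D_\tau/2k$ form a relative divisor. By Proposition~\ref{coord} and Grauert's theorem, the spaces $H^0(L_\tau)$ and $H^0(nL_\tau)$ form vector bundles on $T$.

Let $x,y$ be local sections of these bundles, with $x$ non-constant on every fibre. The symmetric functions of $y$ are polynomials in $x$ of bounded degree, and their values at unbranched points are holomorphic in $\tau$. By interpolation so are their coefficients. Hence the kernels $Y_\tau$ of the trace form a line bundle, the sets \eqref{torsor} form a principal $G$-bundle $\bfami\to T$, and the equation is an equivariant holomorphic map $\bfami\to U_m$.

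Conversely, given $\bfami\to U_m$, pull back the family $(C_f,D_f)$ of Lemma~\ref{adj} to $\bfami$ and divide by $G$ to get a family over $T$. Both constructions respect isomorphisms and base change. They are inverse to each other, since by definition a choice of Weierstrass coordinates is an isomorphism with a member of the family $(C_f,D_f)$.
\end{proof}

\section{normalization of the equation}
\label{sec:norm}

For $m=1,2$ the quotient $U_m/G$ can be reduced to one of the affine subspaces
\begin{align*}
W_1&=\{f\in W\mid p_{2n}=0,\ q_{3n}=0,\ q_{3n-1}=1,\ q_{3n-2}=0\},\\
W_2&=\{f\in W\mid p_{2n}=-\tfrac13,\ q_{3n}=\tfrac2{27},\ q_{3n-1}=1,\ p_{2n-1}=0\}.
\end{align*}
The first is preserved by the subgroup $\CC^*\subset G$ of maps $(x,y)\mapsto(t^3x,t^{3k+2}y)$, which acts by
\begin{equation}
\label{weights}
p_i\mapsto t^{6k+4-3i}p_i,\qquad q_i\mapsto t^{9k+6-3i}q_i .
\end{equation}

\begin{prop}
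\label{slice}
As orbifolds, $U_1/G\cong(U\cap W_1)/\CC^*$ and $U_2/G\cong U\cap W_2$.
\end{prop}

\begin{proof}
In the chart $(\xi,\eta)$ the curve $C_f$ is given by
\[
\eta^3+p_{2n}\eta+q_{3n}\;+\;\xi\,(p_{2n-1}\eta+q_{3n-1})\;+\;O(\xi^2)\;=\;0 .
\]
An element $f\in U$ lies in $U_1\cup U_2$ exactly if the cubic at $\xi=0$ has the form $(\eta-u)^2(\eta+2u)$, that is, if
\[
p_{2n}=-3u^2,\qquad q_{3n}=2u^3 .
\]
Here $u=0$ on $U_1$, and $u=-3q_{3n}/(2p_{2n})\neq0$ on $U_2$. In particular $U\cap W_m\subset U_m$. Smoothness at the point $(0,u)$ says that
\[
v:=p_{2n-1}u+q_{3n-1}\neq0 .
\]

On $G$ we use the character $t=a^n/c$ as a coordinate in place of $c$. By \eqref{action}, the element with coordinates $a,b,t$ takes $f$ to a polynomial $f'$ with $u'=u/t$ and
\begin{align*}
p'_{2n-1}&=a\,t^{-2}\big(p_{2n-1}-2n\,b\,p_{2n}\big),\\
q'_{3n-1}&=a\,t^{-3}\big(q_{3n-1}-3n\,b\,q_{3n}\big),\\
q'_{3n-2}&=a^2t^{-3}\big(q_{3n-2}-(3n-1)\,b\,q_{3n-1}\big)\qquad\text{if } q_{3n}=0 .
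\end{align*}
For $f\in U_m$ we read off that $f'\in W_m$ if and only if
\[
\begin{array}{llll}
m=1:\quad & b=\dfrac{q_{3n-2}}{(3n-1)\,v},\quad & a=t^3/v,\quad & t\text{ arbitrary},\\[4mm]
m=2: & b=\dfrac{p_{2n-1}}{2n\,p_{2n}}, & a=t^3/v, & t=3u .
\end{array}
\]
These solutions are regular functions of $f\in U_m$. So, with $G_1\subset G$ the kernel of $t$, the action gives isomorphisms of varieties
\[
G_1\times(U\cap W_1)\;\cong\;U_1,\qquad G\times(U\cap W_2)\;\cong\;U_2 .
\]
Both claims follow, since $G=G_1\rtimes\CC^*$ and $\CC^*$ preserves $U\cap W_1$.
\end{proof}

\section{proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
A member of $\lfami^k_m$ either has a unique equation in $V_m$, or it has $s=r=0$. In the second case it contains $2E$ and is singular. Therefore
\[
\lfami^k_m-\dfami_m\;=\;\{f\in V_m\mid C_f\text{ is smooth}\}.
\]

We have $V_3=W$, and $\dfami'$ is given there by $4p_{2n}^3+27q_{3n}^2=0$. So $\lfami^k_3-\dfami_3-\dfami'=U_3$, and the third isomorphism is Proposition~\ref{quot}.

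We have $V_1=W_1$, so the first isomorphism follows from Propositions~\ref{quot} and~\ref{slice}.

The same propositions identify the second locus with $U\cap W_2$. The elements of $W_2$ are the polynomials
\[
\big(y-\tfrac13x^n\big)^2\big(y+\tfrac23x^n\big)+x^{3k+2}+\tilde p\,y+\tilde q,
\qquad \deg\tilde p\leq2k,\quad \deg\tilde q\leq3k+1 .
\]
Substituting $y+\frac13x^n$ for $y$ turns them into
\[
y^3+x^ny^2+x^{3k+2}+\tilde p\,y+\big(\tilde q+\tfrac13x^n\tilde p\big),
\]
and this is an affine isomorphism $W_2\to V_2$. The substitution is an automorphism of $\FF_n$, so it preserves smoothness and identifies $U\cap W_2$ with $\lfami^k_2-\dfami_2$.
\end{proof}

\begin{remark}
The $\dfami_m$ are divisors for the usual reason. A singularity at a given point of the surface $\FF_n-E$ imposes three independent linear conditions on the polynomials with $s=1$. So the pairs of such a polynomial and a singular point form an irreducible variety of dimension $\dim|3\sigma_0|-1$. Its image in $|3\sigma_0|$ has the same dimension, since the fibre over $y^3+x^2$ is finite and non-empty. No $V_m$ lies in this hypersurface, since $y^3+x^{3k+2}+\lambda$ and $y^3+x^{k+1}y^2+x^{3k+2}+\lambda$ define smooth curves for general $\lambda\in\CC$.
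\end{remark}

\begin{remark}
From right to left, the isomorphisms of Theorem~\ref{main} are induced by the algebraic families $(C_f,D_f)$. They are thus algebraic morphisms which are \'etale and bijective on points and on automorphism groups. So the theorem also holds for the algebraic stacks.
\end{remark}

\end{document}
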